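\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\O}{\Omega}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
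\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gd}{\Gamma_{\pm\delta}}

\begin{document}

\title{A short proof of the fundamental solution theorem and the Helmholtz decomposition for truncated fractional gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellido, Cueto, Foss and Radu constructed the fundamental solution of the Laplacian associated with the truncated fractional gradient, and deduced from it a Helmholtz decomposition on bounded domains. We give a short, self-contained proof of both results. The key fact is that the fundamental solution is a truncated Riesz kernel plus the Newtonian potential of a Schwartz function. Its regularity and its behavior at zero and at infinity can be read off from this formula, in all dimensions at once. The decomposition, with its boundary terms, then takes one integration by parts. The nonlocal Green identities and the nonlocal fundamental theorem of calculus follow as by-products.
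\end{abstract}

\section{Introduction}

Nonlocal models of continuum mechanics replace derivatives by integrals over a ball whose radius $\d$ is called the horizon. The truncated fractional gradient $D^s_\d$ of Bellido, Cueto and Mora-Corral \cite{BCM} is such an operator, with the singularity of the Riesz fractional gradient of order $s\in(0,1)$. It factors as
\[
D^s_\d u=\nabla(Q^s_\d*u),
\]
where $Q^s_\d$ is integrable and compactly supported. It comes with a divergence, a curl and a Laplacian $\Delta^s_\d=\diver^s_\d D^s_\d$.

Bellido, Cueto, Foss and Radu proved that $\Delta^s_\d$ has a fundamental solution $\Phi^s_\d$ which is fractional near the origin and Newtonian at infinity \cite[Th.~4.1]{BCFR}. From it they obtained the Helmholtz decomposition
\[
u=D^s_\d\beta-\curl^s_\d F\qquad\text{in }\O\subset\R^3,
\]
with potentials given by explicit volume and boundary integrals \cite[Ths.~6.1 and 6.2]{BCFR}. The aim of this paper is to simplify the whole of that argument, starting from the definitions. We show that, up to an additive constant,
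\begin{equation}\label{eq:intro}
\Phi^s_\d=-a_0^{-3}\,w_\d\, I_{2s}+\Phi*\psi .
\end{equation}
Here $w_\d$ is the cut-off in the definition of $D^s_\d$, $a_0=w_\d(0)$, $I_{2s}$ is the Riesz kernel, $\Phi$ is the classical fundamental solution and $\psi$ is a radial Schwartz function. The first term inverts $\Delta^s_\d$ up to a test function, and the second removes that error.

\subsection{Background. Literature review}

Nonlocal Helmholtz decompositions are also known for two-point operators \cite{DFLRY}, half-ball kernels \cite{LD,HT} and the Riesz fractional gradient \cite{DGMS}. Like \cite{DGMS,BCFR}, we follow the classical route of applying the curl--curl identity to a potential. The work lies in constructing the fundamental solution and in justifying the boundary terms.

The only earlier proof of the theorem on $\Phi^s_\d$ that we know is the one in \cite{BCFR}. It builds $\nabla\Phi^s_\d$ first, by splitting its symbol into four pieces. These are controlled by a Taylor expansion at zero and by Fa\`a di Bruno estimates for all derivatives at infinity. The gradient is then integrated along rays, separately for $n=1$, $n=2$ and $n\ge3$. That proof relies on the analysis of $\widehat{Q^s_\d}$ behind the nonlocal fundamental theorem of calculus \cite[Sect.~5]{BCM}. The latter theorem has since been extended to other kernels in \cite{BMS,BP}, and Laplacians with general kernels are studied in \cite{BGR}.

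The boundary terms are reached in \cite{BCFR} through a nonlocal Leibniz rule, a divergence theorem and three successive integration by parts formulas. These depend on an estimate proved by Riesz--Thorin interpolation, whose statement was recently corrected by Foss, Larios and Pieper \cite{FLP}.

Several of our ingredients are known, and we reprove them so that nothing is hidden. The factorization of $D^s_\d$ and the positivity of $\widehat{Q^s_\d}$, including the idea of using a sine integral, are from \cite{BCM}. The rapid decay of the difference between $\widehat{Q^s_\d}$ and the Riesz symbol appears in \cite{BCM} and in the work of Cueto, Kreisbeck and Sch\"onberger \cite{CKS}, who also invert convolution with $Q^s_\d$ on the Schwartz space. Solving a convolution equation whose right-hand side is the Newtonian kernel is the starting point of Buccheri and Ponce \cite{BP}. Finally, correcting a compactly supported parametrix is a standard device for elliptic operators; see \cite{Hor} for parametrices. Our contribution is to apply it to $\Delta^s_\d$, where it gives \eqref{eq:intro} and makes the fine symbol estimates unnecessary.

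\subsection{Main contributions and organization of the paper}

\begin{enumerate}[(i)]
\item We prove \eqref{eq:intro} and deduce \cite[Th.~4.1]{BCFR} for all $n\ge1$ and $0<s<1$, with a rapidly decaying remainder at infinity. The nonlocal fundamental theorem of calculus is now a consequence rather than an input.
\item We obtain the boundary terms by cutting off the vector field near $\partial\O$ and using dominated convergence. No Leibniz rule, divergence theorem or interpolation is needed.
\item We prove the Helmholtz decomposition on every bounded open set, with the potentials of \cite{BCFR}. For $1<p<\infty$ it extends to $H^{s,p,\d}(\O,\R^3)$ with no condition at the boundary.
\end{enumerate}

Three borderline cases of the statements in \cite{BCFR} need care: the logarithmic case $(n,s)=(1,\frac12)$, the meaning of the boundary integrals when $\O$ is rough, and the vector potential when $p=1$. They are addressed in Remarks \ref{rem:log}, \ref{rem:rough} and \ref{rem:p1}, respectively.

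\medskip
{\bf Organization of the paper.} Section \ref{se:prelim} fixes the setting, and Section \ref{se:calculus} proves the integration by parts formula. The fundamental solution is constructed in Section \ref{se:fund}. Section \ref{se:green} records the Green identities and is not used afterwards. The Helmholtz decomposition is proved in Section \ref{se:helm}, and Section \ref{se:concl} concludes.

\section{Preliminaries}\label{se:prelim}

\subsection{Notation and classical facts}

Throughout, $n\ge1$, $0<s<1$, $\d>0$, and $\O\subset\Rn$ is bounded and open. We set $d(y)=\dist(y,\partial\O)$ and
\[
\O_\d=\O+B(0,\d),\qquad \O_{-\d}=\{y\in\O: d(y)>\d\},\qquad \Gd=\O_\d\setminus\O_{-\d}.
\]
The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$, and $\cS$, $\cS'$ are the Schwartz space and its dual. A function is $O(|x|^{-\infty})$ if it is $O(|x|^{-m})$ as $|x|\to\infty$ for every $m$.

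For $0<\a<2$ the Riesz kernel is
\[
I_\a(x)=\frac{|x|^{\a-n}}{\gamma(\a)},\qquad \gamma(\a)=\frac{\pi^{n/2}2^\a\Gamma(\frac\a2)}{\Gamma(\frac{n-\a}2)},
\]
except that $I_1(x)=-\frac1\pi\log|x|$ when $n=1$. It satisfies
\begin{equation}\label{eq:riesz}
\widehat{I_\a}(\xi)=|2\pi\xi|^{-\a}\quad\text{in }\Rn\setminus\{0\}.
\end{equation}
For $\a<n$ this is \cite[Ch.~V, \S1.1, Lem.~1]{Stein}. For $n=1$ and $\f\in C_c^\infty(\R\setminus\{0\})$, both sides of $\int|x|^{\a-1}\widehat\f\,dx=\gamma(\a)\int|2\pi\xi|^{-\a}\f\,d\xi$ are analytic in $\a>0$. This covers $1<\a<2$. Differentiating at $\a=1$, where $\gamma=0$ and $\gamma'=-\pi$, covers $\a=1$.

We write $\Phi$ for the usual solution of $\Delta\Phi=\d_0$. It equals $\frac12|x|$ if $n=1$, $\frac1{2\pi}\log|x|$ if $n=2$, and $-|x|^{2-n}/\gamma(2)$ if $n\ge3$. We have
\begin{equation}\label{eq:gradPhi}
\widehat{\nabla\Phi}(\xi)=-i\frac{\xi}{|\xi|}\frac1{|2\pi\xi|},
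\end{equation}
as a principal value if $n=1$. \emph{Newton's theorem} states that the mean of $\Phi(x-\cdot)$ over the sphere $\partial B(0,r)$ is the value of $\Phi$ at radius $\max\{|x|,r\}$. See \cite[Sect.~9.7]{LL}; for $n=1$ it is immediate.

\subsection{Nonlocal operators and functional spaces}

Let $w_\d(x)=\bar w_\d(|x|)$ belong to $C_c^\infty(B(0,\d))$, with $\bar w_\d$ nonincreasing and equal to $a_0>0$ near $0$. With $c_{n,s}=(n+s-1)/\gamma(1-s)$, put
\[
k(x)=c_{n,s}\frac{w_\d(x)}{|x|^{n+s}}\frac{x}{|x|},\qquad
Q(x)=Q^s_\d(x)=c_{n,s}\int_{|x|}^\infty\frac{\bar w_\d(r)}{r^{n+s}}\,dr,\qquad \cQ u=Q*u .
\]
Then $k$ is odd, $Q$ is radial with compact support in $B(0,\d)$, and $\nabla Q=-k$ away from $0$. Also $0\le Q\le a_0I_{1-s}$, so $Q\in L^1(\Rn)$. Since $Q-a_0I_{1-s}$ is constant near the origin,
\begin{equation}\label{eq:Qsmooth}
Q-a_0I_{1-s}\in C^\infty(\Rn).
\end{equation}

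\begin{definition}[\cite{BCM,BCFR}]\label{def:ops}
For a function $u$ and a vector field $\f$ that are locally integrable and smooth near $x$,
\begin{align*}
D^s_\d u(x)&=\int (u(x)-u(y))\,k(x-y)\,dy,\\
\diver^s_\d\f(x)&=\int(\f(x)-\f(y))\cdot k(x-y)\,dy,\\
\curl^s_\d\f(x)&=\int(\f(x)-\f(y))\times k(x-y)\,dy\qquad(n=3).
\end{align*}
On smooth functions, $\Delta^s_\d=\diver^s_\d D^s_\d$.
\end{definition}

\begin{lem}\label{lem:factor}
In the situation of Definition \ref{def:ops},
\begin{equation}\label{eq:factor}
D^s_\d=\nabla\cQ,\qquad \diver^s_\d=\diver\cQ,\qquad \curl^s_\d=-\curl\cQ,\qquad \Delta^s_\d=\Delta\cQ^2 .
\end{equation}
\end{lem}
\begin{proof}
The first identity implies the others; the minus sign comes from the order of the factors in the cross product. If $u$ vanishes near $x$, it follows by differentiating under the integral, so we may assume $u\in C_c^\infty(\Rn)$. Let $Q_\e$ be $Q$ truncated at its value on $\partial B(0,\e)$. It is Lipschitz, with gradient $-k$ outside $B(0,\e)$ and $0$ inside. As $k$ is odd,
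\[
(Q_\e*\nabla u)(x)=-\int_{|x-y|>\e}u(y)k(x-y)\,dy=\int_{|x-y|>\e}(u(x)-u(y))k(x-y)\,dy .
\]
Let $\e\to0$, noting that $Q_\e\to Q$ in $L^1$.
\end{proof}

Since $Q$ has compact support, \eqref{eq:factor} defines the four operators on all distributions.

For $1\le p<\infty$, the space $H^{s,p,\d}(\O)$ is the closure of $C_c^\infty(\Rn)$ in the norm $\|u\|_{L^p(\O_\d)}+\|D^s_\d u\|_{L^p(\O)}$. Mollifying, and multiplying by a cut-off equal to $1$ on $\O_\d$, we see that
\begin{equation}\label{eq:member}
u\in L^p_{\loc}(\Rn)\ \text{ and }\ D^s_\d u\in L^p_{\loc}(\Rn,\Rn)\quad\Longrightarrow\quad u\in H^{s,p,\d}(\O).
\end{equation}

\section{Nonlocal vector calculus}\label{se:calculus}

The operator $\cQ$ commutes with derivatives. Hence \eqref{eq:factor} and the classical vector identities give, on distributions in $\R^3$,
\begin{equation}\label{eq:identities}
\curl^s_\d D^s_\d=0,\qquad \diver^s_\d\curl^s_\d=0,\qquad \Delta^s_\d=D^s_\d\diver^s_\d-\curl^s_\d\curl^s_\d .
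\end{equation}

The boundary terms of \cite{BCFR} involve the following normal and tangential components of a field $\f$:
\[
\cN\f(y)=\pv_y\int_\O\f(z)\cdot k(y-z)\,dz,\qquad \cT\f(y)=\pv_y\int_\O\f(z)\times k(y-z)\,dz .
\]
For smooth $\f$ they are defined at every $y\notin\partial\O$. To treat both together, we let $(\circ,L,N)$ stand for either $(\,\cdot\,,\diver^s_\d,\cN)$ or, when $n=3$, $(\times,\curl^s_\d,\cT)$. In both cases
\begin{equation}\label{eq:L}
L\f=\sum_{i=1}^n(\partial_i\cQ\f)\circ e_i .
\end{equation}
If $\f\in C_c^\infty(\O,\Rn)$, then $N\f=-L\f$ on all of $\Rn$, because $k$ is odd.

In general $N\f$ blows up at $\partial\O$, so we first read the boundary integrals as improper integrals. Fix $\eta_j\in C_c^\infty(\O)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $\O\cap\{d\ge1/j\}$ and $|\nabla\eta_j|\le Cj$, and put
\begin{equation}\label{eq:improper}
\int_{\Gd}v\,N\f\,dy=\lim_{j\to\infty}\int_{\Gd}v\,N(\eta_j\f)\,dy .
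\end{equation}

\begin{prop}[\textbf{Integration by parts}]\label{prop:parts}
Let $v\in H^{s,1,\d}(\O)$ and $\f\in C^\infty(\Rn,\Rn)$. The limit \eqref{eq:improper} exists, does not depend on the choice of $\eta_j$, and satisfies
\begin{equation}\label{eq:parts}
\int_\O\f\circ D^s_\d v\,dy=-\int_{\O_{-\d}}v\,L\f\,dy+\int_{\Gd}v\,N\f\,dy .
\end{equation}
Moreover,
\begin{equation}\label{eq:Nbound}
|N\f(y)|\le C\|\f\|_{C^1(\overline\O)}\,d(y)^{-s}\qquad\text{for }y\notin\partial\O .
\end{equation}
If $|\partial\O|=0$ and $v\,d^{-s}\in L^1(\Gd)$, then \eqref{eq:improper} equals the absolutely convergent Lebesgue integral of $v\,N\f$.
\end{prop}
\begin{proof}
Let $\f_j=\eta_j\f$. By \eqref{eq:L}, the evenness of $Q$ and classical integration by parts,
\[
\int_\O\f_j\circ D^s_\d v\,dy=-\int_{\O_\d}v\,L\f_j\,dy=-\int_{\O_{-\d}}v\,L\f_j\,dy+\int_{\Gd}v\,N\f_j\,dy
\]
for $v\in C_c^\infty(\Rn)$, and by density for $v\in H^{s,1,\d}(\O)$. The left-hand side tends to that of \eqref{eq:parts}. Since $k$ has compact support in $B(0,\d)$, we have $L\f_j=L\f$ on $\O_{-\d}$ for large $j$. This proves the first assertion.

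Next, normalize $\|\f\|_{C^1(\overline\O)}\le1$, so that $|\f_j|\le1$ and $|\nabla\f_j|\le C/d$. For $y\notin\partial\O$ it follows that $|\f_j(y)-\f_j(y-h)|\le C\min\{1,|h|/d(y)\}$, and so
\[
|N\f_j(y)|=|L\f_j(y)|\le C\int_{\Rn}\min\Big\{1,\frac{|h|}{d(y)}\Big\}\frac{dh}{|h|^{n+s}}=C'd(y)^{-s}.
\]
Also $N\f_j(y)\to N\f(y)$, because $\f_j\to\chi_\O\f$ boundedly, with equality on $B(y,d(y)/2)$ for large $j$. This gives \eqref{eq:Nbound}, and dominated convergence gives the last assertion.
\end{proof}

\begin{rem}\label{rem:rough}
No regularity of $\O$ is stated in \cite{BCFR}, but the boundary estimate \cite[Lem.~3.6]{BCFR} uses that $d^{-s}\in L^q(\O_\d)$ for $q<1/s$. This fails for some open sets, for instance when $|\partial\O|>0$. Convention \eqref{eq:improper} serves only to include such sets. If $\O$ is Lipschitz, then $|B(x,r)\cap\{d<t\}|\le Cr^{n-1}t$ for $t\le r$. In that case $d^{-s}$ does have this integrability, and
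\begin{equation}\label{eq:lip}
\int_{B(x,r)}d^{-s}\,dy\le Cr^{n-s}\qquad\text{for all }x\in\Rn,\ r>0 .
\end{equation}
\end{rem}

\section{Fundamental solution of the Laplacian $\Delta^s_\d$}\label{se:fund}

We set $\zeta=w_\d/a_0$, a radial cut-off equal to $1$ near the origin, and
\[
P=-a_0^{-2}\,\zeta I_{2s}.
\]
We will see in Lemma \ref{lem:invert} that $\cQ$ is invertible on $\cS'$, so we may define $V^s_\d=\cQ^{-1}\nabla\Phi$. Its Fourier transform is $\widehat{\nabla\Phi}/\widehat Q$, so it is the kernel denoted by $V^s_\d$ in \cite{BCM,BCFR}. None of its properties will be assumed.

\begin{theo}\label{th:fund}
There are a radial $\psi\in\cS$ with $\int\psi=\|Q\|_{L^1}^{-2}$ and a constant $\kappa$, equal to $0$ unless $n<2s$, such that the radial function
\begin{equation}\label{eq:formula}
\Phi^s_\d=P+\Phi*\psi-\kappa\ \in\ C^\infty(\Rn\setminus\{0\})\cap L^1_{\loc}(\Rn)
\end{equation}
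satisfies $\Delta^s_\d\Phi^s_\d=\d_0$. Hence $\Delta^s_\d(\Phi^s_\d*u)=u$ for every compactly supported distribution $u$. Moreover:
\begin{enumerate}[a)]
\item $\Phi^s_\d=A_n-a_0^{-2}I_{2s}$ with $A_n\in C^\infty(\Rn)$, and $A_n$ vanishes at infinity if $n\ge3$.
\item For each $R>0$ there is $M>0$ such that $|\Phi^s_\d(x)|\le M|x|^{2s-n}$ for $0<|x|<R$. If $(n,s)=(1,\frac12)$, the bound is instead $M(1+|\log|x||)$.
\item $\Phi^s_\d(x)=\|Q\|_{L^1}^{-2}\Phi(x)-\kappa+O(|x|^{-\infty})$. In particular,
\[
\lim_{|x|\to\infty}\frac{\Phi^s_\d(x)}{\Phi(x)}=\|Q\|_{L^1}^{-2}\in(0,\infty).
\]
\item In the sense of distributions, with a principal value if $n=1$,
\[
\widehat{\nabla\Phi^s_\d}(\xi)=-i\frac{\xi}{|\xi|}\frac{1}{|2\pi\xi|\,\widehat Q(\xi)^2}=\frac{\widehat{V^s_\d}(\xi)}{\widehat Q(\xi)} .
\]
\end{enumerate}
\end{theo}

\begin{rem}\label{rem:log}
The exception in b) is not mentioned in \cite[Th.~4.1]{BCFR}. It is forced by part a), both there and here, since $\Phi^s_\d$ has a logarithmic singularity when $(n,s)=(1,\frac12)$.
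\end{rem}

\begin{cor}\label{cor:V}
We have $D^s_\d\Phi^s_\d=V^s_\d$ and $V^s_\d+a_0^{-1}\nabla I_{1+s}\in C^\infty(\Rn,\Rn)$. In particular, $V^s_\d$ is smooth away from $0$, and $|V^s_\d(x)|\le M_R|x|^{s-n}$ for $0<|x|<R$. Every translate of $\Phi^s_\d$ belongs to $H^{s,p,\d}(\O)$ for $1\le p<\frac n{n-s}$. Finally,
\[
u(x)=\int_{\Rn}D^s_\d u(y)\cdot V^s_\d(x-y)\,dy\qquad\text{for all }u\in C_c^\infty(\Rn).
\]
\end{cor}

The proofs rest on two lemmas. The first says that a smooth truncation of a Riesz kernel is not seen at high frequencies.

\begin{lem}\label{lem:trunc}
Let $0<\a<2$, and let $f\in L^1(\Rn)$ have compact support, with $f-I_\a\in C^\infty(\Rn)$. Then $\widehat f(\xi)=|2\pi\xi|^{-\a}+O(|\xi|^{-\infty})$.
\end{lem}
\begin{proof}
For every integer $m\ge1$, the function $(-\Delta)^m(f-I_\a)$ is smooth and $O(|x|^{\a-n-2m})$ at infinity, hence integrable. Its Fourier transform is therefore bounded. By \eqref{eq:riesz}, it equals $|2\pi\xi|^{2m}(\widehat f(\xi)-|2\pi\xi|^{-\a})$ for $\xi\ne0$.
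\end{proof}

The lemma applies to $\zeta I_{2s}$ and, by \eqref{eq:Qsmooth}, to $Q/a_0$. Thus
\begin{equation}\label{eq:symbols}
\widehat Q(\xi)=a_0|2\pi\xi|^{s-1}+O(|\xi|^{-\infty}),\qquad
\widehat P(\xi)=-a_0^{-2}|2\pi\xi|^{-2s}+O(|\xi|^{-\infty}).
\end{equation}

\begin{lem}\label{lem:invert}
The function $\widehat Q$ is positive, and multiplication by $1/\widehat Q$ preserves $\cS$ and $\cS'$. Hence $\cQ$ is invertible on both spaces.
\end{lem}
\begin{proof}
We have $\widehat Q(0)=\|Q\|_{L^1}>0$. For $\xi\neq0$, Lemma \ref{lem:factor} applied to $\sin(2\pi\xi\cdot x)$ at $x=0$ gives $2\pi\xi\,\widehat Q(\xi)=\int\sin(2\pi\xi\cdot y)k(y)\,dy$. Take the scalar product with $2\pi\xi$ and use polar coordinates $y=r\theta$. With $t=2\pi\xi\cdot\theta$ and $\mu(r)=c_{n,s}\bar w_\d(r)r^{-1-s}$, we get
\[
|2\pi\xi|^2\widehat Q(\xi)=\int_{\mathbb S^{n-1}}\int_0^\infty\mu(r)\,t\sin(tr)\,dr\,d\theta
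=\int_{\mathbb S^{n-1}}\int_0^\infty(-\mu'(r))(1-\cos tr)\,dr\,d\theta .
\]
There is no boundary term because $r^2\mu(r)\to0$ as $r\to0$. The last integral is positive, since $\mu'\le0$ everywhere and $\mu'<0$ near $0$.

Together with \eqref{eq:symbols}, this gives $\widehat Q(\xi)\ge c(1+|\xi|)^{s-1}$ for some $c>0$. All derivatives of $\widehat Q$ are bounded, as $Q$ is integrable with compact support. By the quotient rule, $1/\widehat Q$ and each of its derivatives grow at most polynomially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fund}]
The distribution $g=\d_0-\Delta^s_\d P$ is radial and compactly supported. By \eqref{eq:symbols},
\[
\widehat g=1+|2\pi\xi|^2\widehat Q^2\widehat P=O(|\xi|^{-\infty}),
\]
so $g\in C_c^\infty(\Rn)$. By Lemma \ref{lem:invert}, $\psi=\cQ^{-2}g$ is a radial Schwartz function, and
\[
\widehat Q^{-2}=-|2\pi\xi|^2\widehat P+\widehat\psi .
\]
Evaluating at $\xi=0$ gives $\int\psi=\|Q\|_{L^1}^{-2}$. Multiplying by $\widehat\Phi$ and using $-|2\pi\xi|^2\widehat\Phi=1$ gives
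\begin{equation}\label{eq:key}
\cQ^{-2}\Phi=P+\Phi*\psi .
\end{equation}
The function $\Phi*\psi$ is smooth. Let $\kappa=(\Phi*\psi)(0)$ if $n<2s$ and $\kappa=0$ otherwise, and define $\Phi^s_\d$ by \eqref{eq:formula}. Then \eqref{eq:key} yields $\cQ^2\nabla\Phi^s_\d=\nabla\Phi$. Taking the divergence gives $\Delta^s_\d\Phi^s_\d=\d_0$. Taking the Fourier transform and using \eqref{eq:gradPhi} gives d).

For c), Newton's theorem and the radial symmetry of $\psi$ give
\[
(\Phi*\psi)(x)-\Phi(x)\int\psi=\int_{|y|>|x|}(\Phi(y)-\Phi(x))\,\psi(y)\,dy=O(|x|^{-\infty}),
\]
while $P$ has compact support. The constant $\kappa$ does not affect the limit, since it is nonzero only for $n=1$, where $\Phi(x)\to\infty$.

For a), take $A_n=\Phi*\psi-\kappa+a_0^{-2}(1-\zeta)I_{2s}$. It is smooth, and for $n\ge3$ each term tends to $0$ at infinity.

Part b) is immediate from a) if $n\ge2s$. If $n<2s$, then $n=1$ and $A_1(0)=0$ by the choice of $\kappa$. Hence $|A_1(x)|\le C|x|\le CR^{2-2s}|x|^{2s-1}$ for $|x|<R$, and b) again follows from a).
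\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:V}]
By \eqref{eq:key}, $D^s_\d\Phi^s_\d=\cQ^{-1}\nabla\Phi=V^s_\d$. By \eqref{eq:symbols} and Lemma \ref{lem:trunc}, the Fourier transform of the integrable function $\cQ P+a_0^{-1}\zeta I_{1+s}$ is $O(|\xi|^{-\infty})$. So this function is smooth, and by \eqref{eq:formula} so is $\cQ\Phi^s_\d+a_0^{-1}I_{1+s}$. Taking the gradient gives the assertions on $V^s_\d$, because $I_{1+s}\in W^{1,1}_{\loc}(\Rn)$ and $|\nabla I_{1+s}(x)|=C|x|^{s-n}$. Membership in $H^{s,p,\d}(\O)$ follows from \eqref{eq:member} and Theorem \ref{th:fund} b). The last integral in the statement equals $\Delta^s_\d(\Phi^s_\d*u)(x)=u(x)$.
\end{proof}

From now on we write $\Phi_x(y)=\Phi^s_\d(x-y)$. Since $Q$ is even, $D^s_\d\Phi_x(y)=-V^s_\d(x-y)$.

\section{The nonlocal Green identities}\label{se:green}

The three identities of \cite[Sect.~5]{BCFR}, for $0<s<1$, follow quickly.

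\begin{theo}\label{th:green}
Assume $d^{-s}\in L^1(\O_\d)$, and let $v\in C_c^\infty(\Rn)$.
\begin{enumerate}[a)]
\item If $u\in H^{s,1,\d}(\O)$ and $u\,d^{-s}\in L^1(\Gd)$, then
\[
\int_{\O_{-\d}}u\,\Delta^s_\d v\,dy+\int_\O D^s_\d u\cdot D^s_\d v\,dy=\int_{\Gd}u\,\cN D^s_\d v\,dy .
\]
\item If $u\in C^\infty(\Rn)$, then
\[
\int_{\O_{-\d}}(u\,\Delta^s_\d v-v\,\Delta^s_\d u)\,dy=\int_{\Gd}(u\,\cN D^s_\d v-v\,\cN D^s_\d u)\,dy .
\]
\item If $x\in\O_{-\d}$, then
\[
\int_{\O_{-\d}}\Phi_x\,\Delta^s_\d v\,dy-v(x)=\int_{\Gd}(\Phi_x\,\cN D^s_\d v-v\,\cN D^s_\d\Phi_x)\,dy .
\]
\end{enumerate}
\end{theo}
\begin{proof}
Part a) is Proposition \ref{prop:parts} for the function $u$ and the field $D^s_\d v$. Exchanging $u$ and $v$ and subtracting gives b).

For c), apply b) to $u_\e=\rho_\e*\Phi_x$, where $\rho_\e$ is a standard mollifier, so that $\Delta^s_\d u_\e=\rho_\e(\cdot-x)$. Both $u_\e-\Phi_x$ and $E_\e=D^s_\d(u_\e-\Phi_x)$ tend to $0$ in $L^1_{\loc}(\Rn)$ and in $C^1_{\loc}(\Rn\setminus\{x\})$. Choose $\vartheta\in C_c^\infty(\O_{-\d})$ equal to $1$ near $x$. Its support is at positive distance from $\Gd$, so by \eqref{eq:Nbound},
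\[
|\cN E_\e|\le C\|\vartheta E_\e\|_{L^1}+C\|(1-\vartheta)E_\e\|_{C^1(\overline\O)}\,d^{-s}\qquad\text{a.e. in }\Gd .
\]
Thus $\cN E_\e\to0$ in $L^1(\Gd)$, and every term passes to the limit.
\end{proof}

\section{Nonlocal Helmholtz decomposition}\label{se:helm}

In this section $n=3$, so that $\kappa=0$ and $\cQ^2\Phi^s_\d=\Phi$.

\begin{theo}\label{th:helm}
Let $u\in C_c^\infty(\R^3,\R^3)$, and for $x\in\R^3$ set
\begin{equation}\label{eq:potentials}
\begin{aligned}
\beta(x)&=\int_{\O_{-\d}}\Phi^s_\d(x-y)\diver^s_\d u(y)\,dy-\int_{\Gd}\Phi^s_\d(x-y)\,\cN u(y)\,dy,\\
F(x)&=\int_{\O_{-\d}}\Phi^s_\d(x-y)\curl^s_\d u(y)\,dy-\int_{\Gd}\Phi^s_\d(x-y)\,\cT u(y)\,dy .
\end{aligned}
\end{equation}
Then, at every point of $\O$,
\begin{equation}\label{eq:helm}
u=D^s_\d\beta-\curl^s_\d F .
\end{equation}
The first component is $\curl^s_\d$-free and the second is $\diver^s_\d$-free, as distributions in $\R^3$. The integrals over $\Gd$ exist in the sense of \eqref{eq:improper} for every $x$. They are absolutely convergent Lebesgue integrals for every $x\notin\partial\O$ if $d^{-s}\in L^1(\O_\d)$, and for every $x$ if $\O$ is Lipschitz.
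\end{theo}
\begin{proof}
By Corollary \ref{cor:V}, $\Phi_x\in H^{s,1,\d}(\O)$. Proposition \ref{prop:parts} with $v=\Phi_x$ and $\f=u$ shows that \eqref{eq:potentials} is well defined and that
\begin{equation}\label{eq:short}
\beta(x)=\int_\O u(y)\cdot V^s_\d(x-y)\,dy,\qquad F(x)=\int_\O u(y)\times V^s_\d(x-y)\,dy .
\end{equation}
By \eqref{eq:L}, this says that $\beta=\diver^s_\d W$ and $F=\curl^s_\d W$, where $W=\Phi^s_\d*(\chi_\O u)$. Now \eqref{eq:identities} and Theorem \ref{th:fund} give
\begin{equation}\label{eq:global}
D^s_\d\beta-\curl^s_\d F=\Delta^s_\d W=\chi_\O u\qquad\text{as distributions in }\R^3 ,
\end{equation}
and \eqref{eq:identities} also gives the assertion on the two components.

The kernel $V^s_\d$ is locally integrable and smooth away from $0$. So by \eqref{eq:short}, $\beta$ and $F$ are continuous in $\R^3$ and smooth in $\O$. By Lemma \ref{lem:factor}, \eqref{eq:global} therefore holds pointwise in $\O$, with the operators given by the integrals of Definition \ref{def:ops}.

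For the last assertion we need $\Phi_x\,d^{-s}\in L^1(\Gd)$. If $d^{-s}\in L^1(\O_\d)$ and $x\notin\partial\O$, this holds because the singularities of the two factors are separated. If $\O$ is Lipschitz, then by \eqref{eq:lip} and Theorem \ref{th:fund} b) the shell $2^{-i-1}\le|y-x|<2^{-i}$ contributes $O(2^{-is})$, which is summable over $i\ge0$.
\end{proof}

Formula \eqref{eq:short} contains no derivative of $u$, which makes the extension to nonsmooth fields easy. In part b) below we use the classical Calder\'on--Zygmund theorem \cite[Th.~9.9]{GT}: if $f\in L^p(\R^3)$ has compact support and $1<p<\infty$, then $\Phi*f\in W^{2,p}_{\loc}(\R^3)$. It serves only to remove the boundary hypothesis of \cite[Th.~6.2]{BCFR}, and part c) does not depend on it.

\begin{theo}\label{th:helm2}
Let $1\le p<\infty$, and let $u_j\in C_c^\infty(\R^3,\R^3)$ converge to $u$ in $H^{s,p,\d}(\O,\R^3)$. Define $\beta$ and $F$ by \eqref{eq:short}.
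\begin{enumerate}[a)]
\item Identity \eqref{eq:global} holds. So does \eqref{eq:potentials}, almost everywhere, when each boundary term is understood as the limit in $L^p_{\loc}(\R^3)$ of the corresponding term for $u_j$.
\item If $p>1$, then $\beta$ and $F$ belong to $H^{s,p,\d}(\O)$, and \eqref{eq:helm} holds a.e.\ in $\O$.
\item Let $p\ge1$ and $d^{-s}\in L^1(\O_\d)$. If $\cN u_j\to\cN u$ in $L^p(\Gd)$, then the formula for $\beta$ in \eqref{eq:potentials} holds a.e.\ with Lebesgue integrals, $\beta\in H^{s,p,\d}(\O)$, and \eqref{eq:helm} holds a.e.\ in $\O$. The same is true with $(\cT,F)$ in place of $(\cN,\beta)$.
\end{enumerate}
\end{theo}
\begin{proof}
a) The step from \eqref{eq:short} to \eqref{eq:global} only requires $u\in L^1(\O,\R^3)$. Since $\Phi^s_\d$ and $V^s_\d$ are locally integrable, Young's inequality shows that the potentials \eqref{eq:short} of $u_j$ converge to $\beta$ and $F$ in $L^p_{\loc}(\R^3)$. The integrals over $\O_{-\d}$ in \eqref{eq:potentials} converge for the same reason. By Theorem \ref{th:helm}, the boundary terms converge too.

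b) We have $\beta,F\in L^p_{\loc}$. The entries of $D^s_\d\beta$ and $D^s_\d F$ are linear combinations of second derivatives of $\cQ^2W=\Phi*(\chi_\O u)$, so they also lie in $L^p_{\loc}$. Now use \eqref{eq:member} and \eqref{eq:global}.

c) The boundary term for $u_j$ is a Lebesgue integral for a.e.\ $x$. By a) and Young's inequality, $\beta=\Phi^s_\d*h$, where
\[
h=\chi_{\O_{-\d}}\diver^s_\d u-\chi_{\Gd}\,\cN u\in L^p(\R^3).
\]
Hence $D^s_\d\beta=V^s_\d*h\in L^p_{\loc}$, and we conclude by \eqref{eq:member} and \eqref{eq:global}. For $F$, replace $\diver^s_\d$ and $\cN$ by $\curl^s_\d$ and $\cT$.
\end{proof}

\begin{rem}\label{rem:p1}
The statement of \cite[Th.~6.2]{BCFR} assumes the convergence of $\cN u_j$ only. Its proof treats $F$ by repeating the argument for $\beta$, and so uses the convergence of $\cT u_j$ as well; part c) makes this explicit. For $p>1$, neither assumption is needed for the decomposition or for the regularity of the potentials. For $p=1$ we do not claim that $F\in H^{s,1,\d}(\O)$ without the assumption on $\cT u_j$.
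\end{rem}

\section{Conclusions}\label{se:concl}

The construction of $\Phi^s_\d$ uses three properties of the radial kernel $Q^s_\d$: it has compact support, it differs from a multiple of a Riesz kernel by a smooth function, and its Fourier transform has no zeros. The finite horizon is what makes the proof short. It forces the error $\d_0-\Delta^s_\d P$ to have compact support, so decay of its Fourier transform is enough to make it a test function.

The proof also identifies the two Helmholtz components. Since $\cQ^2W=\Phi*(\chi_\O u)$,
\[
D^s_\d\beta=\nabla\diver\big(\Phi*(\chi_\O u)\big),\qquad \curl^s_\d F=\curl\curl\big(\Phi*(\chi_\O u)\big).
\]
They are the classical components of $\chi_\O u$, and only the potentials depend on $s$ and $\d$.

\end{document}
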